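\documentclass[11pt]{amsart}
\usepackage{amsthm,amsfonts,amssymb,enumerate}
\usepackage[margin=1.05in]{geometry}
\usepackage{hyperref}

\newcommand{\mk}{\Bbbk}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\wdd}{\mathrm{wd}}
\newcommand{\htt}{\mathrm{ht}}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thmA}{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\theoremstyle{remark}
\newtheorem{ddef}[subsubsection]{Definition}
\newtheorem{ex}[subsubsection]{Example}
\newtheorem{rem}[subsubsection]{Remark}

\title[Periplectic decomposition multiplicities]{The periplectic Brauer algebra:
decomposition multiplicities from a single weight space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the formula of Coulembier and Ehrig for the cell
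multiplicities of the periplectic Brauer algebra in characteristic zero. A duality
argument shows that each multiplicity is the dimension of one Jucys--Murphy weight
space, and this dimension is found by an elementary count. We also recover the Cartan
matrix, without using the periplectic Lie superalgebra.
\end{abstract}

\maketitle

\section*{Introduction}

The periplectic Brauer algebra $A_r$ goes back to Moon's work \cite{Moon} on tensor
representations of the periplectic Lie superalgebra, and was given a diagrammatic
description by Kujawa and Tharp \cite{KT}. Coulembier \cite{PB1} constructed its cell
modules $W_r(\lambda)$ and its Jucys--Murphy elements, and computed the eigenvalues of
the latter on the former. On this basis Coulembier and Ehrig \cite{PB2} found the
multiplicities of the simple modules $L_r(\mu)$ in the cell modules, in characteristic
zero. The purpose of this paper is to give a simpler proof of their result, which reads
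as follows.

\begin{thmA}\label{Thm1}
Let $\Gamma$ consist of the skew Young diagrams for which repeated removal of the outer
rim produces only hooks that have one more column than they have rows, and that do not
rise above the antidiagonal through their lower left end. For every cell module
$W_r(\lambda)$ and every simple module $L_r(\mu)$,
$$[W_r(\lambda):L_r(\mu)]=\begin{cases}1&\text{if $\lambda\subseteq\mu$ and
$\mu/\lambda\in\Gamma$,}\\0&\text{otherwise.}\end{cases}$$
\end{thmA}

We also reprove their formula for the projective covers $P_r(\nu)$.

\begin{thmA}\label{Thm2}
Write $\Gamma'$ for the image of $\Gamma$ under conjugation. For all simple modules
$L_r(\mu)$ and $L_r(\nu)$,
$$[P_r(\nu):L_r(\mu)]=\begin{cases}1&\text{if $\mu/\lambda\in\Gamma$ and
$\nu/\lambda\in\Gamma'$ for some $\lambda\subseteq\mu\cap\nu$,}\\
0&\text{otherwise.}\end{cases}$$
\end{thmA}

The idea is to look at one simultaneous eigenvalue $\bc$ of the Jucys--Murphy elements,
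essentially the list of contents of a standard tableau of shape $\mu$. A count shows
that $\bc$ occurs once in $W_r(\lambda)$ if $\mu/\lambda\in\Gamma$, and not at all
otherwise. Now $A_r$ has a duality which negates eigenvalues and conjugates partitions.
So if $\bc$ occurs in $L_r(\nu)$, then $\mu/\nu$ lies in both $\Gamma$ and $\Gamma'$.
A hook cannot be both wider than tall and taller than wide, hence $\nu=\mu$. The
occurrences of $\bc$ in a module therefore count its composition factors $L_r(\mu)$.

The proof in \cite{PB2} is an induction on $r$. It needs two recursive descriptions of
$\Gamma$ and the theorem that they agree with the one above, as well as results on the
restriction of simple modules. From \cite{PB1} it takes the multiplicities for
$|\mu|-|\lambda|=2$, those for $r\le5$, and the independence of $r$. None of this is
used here. We use no result of \cite{PB2} and no previously computed multiplicity. What
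we share with \cite{PB2} is the starting point, namely the structure theory of
\cite{PB1} recalled in Sections \ref{SecAr} and \ref{SecWt}. For Theorem~\ref{Thm2},
the appeal in \cite{PB2} to the superalgebra results of \cite{BDE} is replaced by a
short planar argument.

Several ingredients have precedents. Our colourings are the weight diagrams of
\cite{BDE} and \cite[Appendix~A]{PB2}. Our regions repackage the arrow diagrams used
there, and Lemma~\ref{LemGamma} is a version of the dictionary between arrows and hooks
in that appendix. Our steps define the Temperley--Lieb action studied in \cite{PB3},
with Theorem~\ref{Thm1} as an input; the same local move appears in the dimer
representation of \cite{MRR}. Closest to our point of view is Nehme \cite{Ne}, see also
\cite{NS}. He identifies the Jucys--Murphy idempotents with the indecomposable objects
of the periplectic Deligne category, through a presentation of KLR type that draws on
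\cite{BDE}. Detecting simple modules by distinguished weights is also familiar from KLR
algebras \cite{KR}. Our contribution is to combine the duality with the one-box
recursion of Lemma~\ref{LemStep}, which makes all of this machinery unnecessary for
Theorem~\ref{Thm1}.

Sections \ref{SecPrel} and \ref{SecWt} fix notation and state the facts that we quote.
Section~\ref{SecSkew} contains the two combinatorial lemmas, and Section~\ref{SecCell}
deduces Theorem~\ref{Thm1} from them. Theorem~\ref{Thm2} is proved in
Appendix~\ref{App}.

\section{Preliminaries}\label{SecPrel}

Throughout, $\mk$ is an algebraically closed field of characteristic zero, $r\ge2$, and
modules are finite dimensional.

\subsection{Partitions}

\subsubsection{}
Young diagrams are drawn in the English convention, and $\lambda'$ is the conjugate of
$\lambda$. The box in row $i$ and column $j$ has \emph{content} $j-i$ and
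\emph{anticontent} $i+j$. A \emph{$c$-box} is a box of content $c$. Whenever we write
$\mu/\lambda$, the condition $\lambda\subseteq\mu$ is part of the assertion.

\subsubsection{}\label{SecProfile}
The \emph{profile} of a partition $\lambda$ is the function
$$h_\lambda(c)=|c|+2\cdot\#\{\text{$c$-boxes of }\lambda\},\qquad c\in\mZ.$$
It traces the boundary of the Young diagram. If $\lambda$ has a $c$-box, then
$h_\lambda(c)$ is the anticontent of the right-most one. We have
$h_\lambda(c)-h_\lambda(c-1)=\pm1$, and we call the point $c$ \emph{white} for
$\lambda$ if the sign is $+$, and \emph{black} if it is $-$.

A $q$-box can be added to $\lambda$ exactly when $q$ is black and $q+1$ is white, and
it can be removed exactly when $q$ is white and $q+1$ is black. Either operation
exchanges these two colours and leaves all others alone.

\subsection{The periplectic Brauer algebra}\label{SecAr}

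\subsubsection{}
The algebra $A_r$ is generated by the crossings $s_k$ and the cup-cap diagrams
$\varepsilon_k$, for $1\le k<r$. We do not need the relations. Its cell modules
$W_r(\lambda)$ and its simple modules $L_r(\mu)$ are indexed, respectively, by
$$\LL_r=\{\lambda\;:\;r-|\lambda|\in2\mZ_{\ge0}\}\qquad\text{and}\qquad
\Lambda_r=\LL_r\setminus\{\varnothing\}.$$
By \cite[Theorems 1 and 3, Section 4]{PB1}, for $\mu\in\Lambda_r$ the module $L_r(\mu)$
is a composition factor of $W_r(\mu)$, and
\begin{equation}\label{eqTri}
[W_r(\mu):L_r(\nu)]\neq0\quad\Longrightarrow\quad|\nu|\ge|\mu|.
\end{equation}

\subsubsection{}\label{SecPhi}
By \cite[2.1.6]{PB1}, there is an involutive anti-automorphism $\varphi$ of $A_r$ with
$\varphi(s_k)=-s_k$ and $\varphi(\varepsilon_k)=-\varepsilon_k$. For a module $M$, let
$M^\vee$ be the dual space, with action $(af)(v)=f(\varphi(a)v)$. We define an
involution $\nu\mapsto\nu^\ast$ of $\Lambda_r$ by $L_r(\nu)^\vee\cong L_r(\nu^\ast)$.

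\section{Weight spaces}\label{SecWt}

The Jucys--Murphy elements of \cite[Section 6.1]{PB1} are the pairwise commuting
elements $x_1,\dots,x_r$ of $A_r$ given by
$$x_1=0,\qquad x_{k+1}=s_kx_ks_k+s_k+\varepsilon_k.$$
For a \emph{weight} $\bc=(c_1,\dots,c_r)\in\mZ^r$, let $M_\bc$ be the largest subspace
of a module $M$ on which all $x_k-c_k$ act nilpotently. Since $M\mapsto M_\bc$ is exact,
\begin{equation}\label{eqAdd}
\dim M_\bc=\sum_{\nu\in\Lambda_r}[M:L_r(\nu)]\,\dim L_r(\nu)_\bc.
\end{equation}

\subsection{Weights of cell modules}

\subsubsection{}
A \emph{$q$-step} changes a partition by adding a $q$-box or by removing a $(q-1)$-box.
A \emph{path of weight} $(c_1,\dots,c_n)$ is a sequence of partitions
$\varnothing=\lambda^0,\lambda^1,\dots,\lambda^n$ in which $\lambda^{k-1}\to\lambda^k$
is a $c_k$-step for each $k$. By \ref{SecProfile}, the two kinds of step have a common
description:
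\begin{center}
\emph{a $q$-step exchanges a black point at $q$ with a white point at $q-1$ or $q+1$.}
\end{center}

By \cite[5.2.5 and Theorem 6.2.2]{PB1}, the module $W_r(\lambda)$ has a basis indexed
by the paths of length $r$ that end in $\lambda$. The $x_k$ are simultaneously
triangular in this basis, and the diagonal entry of $x_k$ at a path of weight $\bc$ is
$c_k$. Thus
\begin{equation}\label{eqPaths}
\dim W_r(\lambda)_\bc=\#\{\text{paths of weight $\bc$ ending in $\lambda$}\},
\qquad\lambda\in\LL_r.
\end{equation}

\subsection{Weights of dual modules}

\subsubsection{}
The recursion for $x_k$ gives $\varphi(x_k)=-x_k$. So $x_k$ acts on $M^\vee$ as minus
the transpose of its action on $M$, and therefore
\begin{equation}\label{eqDual}
\dim L_r(\nu)_\bc=\dim L_r(\nu^\ast)_{-\bc},\qquad\nu\in\Lambda_r.
\end{equation}

\section{Skew Young diagrams and regions}\label{SecSkew}

\subsection{The set $\Gamma$}

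\subsubsection{}
A \emph{hook} is a skew diagram which is connected through shared sides and whose boxes
have distinct contents. Let $\wdd(\gamma)$ and $\htt(\gamma)$ be the numbers of columns
and rows that a hook $\gamma$ meets. The \emph{outer rim} of a skew diagram consists of
its right-most box of each content, and the connected components of the outer rim are
hooks. Removing the outer rim leaves a skew diagram, so we may repeat this until nothing
is left. The hooks that appear along the way form the \emph{covering} of the diagram.

\begin{ddef}[\cite{PB2}]
A skew diagram is in $\Gamma$ if every hook $\gamma$ of its covering satisfies:
\begin{itemize}
\item[(HW)] $\wdd(\gamma)=\htt(\gamma)+1$;
\item[(D)] no box of $\gamma$ has smaller anticontent than its box of least content.
\end{itemize}
\end{ddef}

Conjugation takes coverings to coverings and exchanges width with height. Hence (HW)
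alone gives
\begin{equation}\label{eqGG}
\Gamma\cap\Gamma'=\{\varnothing\}.
\end{equation}

\subsection{Description in terms of regions}

\subsubsection{}\label{SecReg}
Fix a partition $\mu$. For integers $i\le j$, we write $i\sim j$ and $j\sim i$ if
$$h_\mu(i)=h_\mu(j)\le h_\mu(c)\qquad\text{for all }i\le c\le j.$$
This is an equivalence relation on $\mZ$ with finite classes, which we call the
\emph{regions} of $\mu$. They have the following two properties.
\begin{enumerate}[(R1)]
\item All points of a region, except possibly the smallest, are black for $\mu$.
Indeed, if $i\sim j$ and $i<j$, then $h_\mu(j-1)\ge h_\mu(j)$.
\item If $i\sim j$, $i<c<j$ and $c\not\sim i$, then the region of $c$ lies strictly
between $i$ and $j$. Indeed, $h_\mu(c)>h_\mu(i)=h_\mu(j)$.
\end{enumerate}

\begin{ddef}
A partition $\lambda$ is \emph{$\mu$-balanced} if each region of $\mu$ contains as many
white points of $\lambda$ as of $\mu$. By (R1), this number is $0$ or $1$.
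\end{ddef}

\begin{ex}\label{Ex}
For $\mu=(3,2)$ we have
$$\begin{array}{c|ccccccccc}
c&-3&-2&-1&0&1&2&3&4&5\\\hline
h_\mu(c)&3&2&3&4&3&4&3&4&5\\
\text{colour}&\bullet&\bullet&\circ&\circ&\bullet&\circ&\bullet&\circ&\circ
\end{array}$$
The only region with more than one point is $\{-1,1,3\}$. Putting its white point at
$-1$, $1$ or $3$ gives the three $\mu$-balanced partitions $(3,2)$, $(3)$ and $(1)$.
\end{ex}

\begin{lemma}\label{LemGamma}
A partition $\lambda$ is $\mu$-balanced if and only if $\mu/\lambda\in\Gamma$.
\end{lemma}

\begin{proof}
Put $k=(h_\mu-h_\lambda)/2$. Place an opening bracket at each point that is white for
$\mu$ and black for $\lambda$, and a closing bracket at each point that is black for
$\mu$ and white for $\lambda$. Then $k(c)-k(c-1)$ is $1$ at an opening bracket, $-1$ at
a closing bracket, and $0$ elsewhere. As $k$ has finite support, the bracket word is
well formed if and only if $k\ge0$, that is, if and only if $\lambda\subseteq\mu$.

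Suppose that $\lambda\subseteq\mu$, so that $k(c)$ counts the $c$-boxes of
$\mu/\lambda$. Let $b_c$ be the right-most $c$-box of $\mu$, when there is one. The
$m$th outer rim removed from $\mu/\lambda$ consists of the boxes $b_c$ with
$k(c)\ge m$, all shifted $m-1$ places up their diagonals. Its hooks therefore
correspond to the maximal intervals $[i,j-1]$ on which $k\ge m$. As $m\ge1$ varies, the
pairs $(i,j)$ so obtained are exactly the matched pairs of brackets.

The hook $\gamma$ of such a pair is a translate of $\{b_i,\dots,b_{j-1}\}$. The box
$b_c$ has anticontent $h_\mu(c)$. It lies directly to the right of $b_{c-1}$ if $c$ is
white for $\mu$, and directly above it otherwise. Since $j$ is black for $\mu$, we find
$$\wdd(\gamma)-\htt(\gamma)=h_\mu(j-1)-h_\mu(i)=h_\mu(j)-h_\mu(i)+1.$$
So (HW) says that $h_\mu(j)=h_\mu(i)$, while (D) says that $h_\mu(c)\ge h_\mu(i)$ for
$i\le c<j$. Together they say that $i\sim j$.

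Consequently, $\mu/\lambda\in\Gamma$ if and only if the word is well formed and every
matched pair lies in one region. If this holds, each region has equally many brackets
of the two kinds, so $\lambda$ is $\mu$-balanced. Conversely, let $\lambda$ be
$\mu$-balanced. By (R1), each region contains either no bracket, or one opening bracket
followed by one closing bracket. By (R2), these pairs do not cross. So the word is well
formed and they are its matched pairs.
\end{proof}

\subsection{Adding a box}

\begin{lemma}\label{LemStep}
Let $\mu$ be obtained from $\nu$ by adding a $q$-box. Every $q$-step from a
$\nu$-balanced partition ends in a $\mu$-balanced partition. Every $\mu$-balanced
partition is reached by a $q$-step from exactly one $\nu$-balanced partition.
\end{lemma}

\begin{proof}
The two profiles agree away from $q$. With $a=h_\nu(q-1)=h_\nu(q+1)$, we have
$h_\nu(q)=a-1$ and $h_\mu(q)=a+1$. In particular, the regions $R_-,R_0,R_+$ of $\nu$
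which contain $q-1,q,q+1$ are distinct. The regions of $\mu$ are obtained by replacing
these three with
$$\{q\},\qquad R_-\cup R_+,\qquad R_0\setminus\{q\}\quad\text{(if non-empty)}.$$
Indeed, $h_\mu$ has a strict local maximum at $q$, so $\{q\}$ is a region. For $i<j$
both different from $q$, the change at $q$ affects the condition $i\sim j$ only if
$i<q<j$ and $h_\nu(i)=h_\nu(j)=a$. In that case the condition fails for $\nu$, and
holds for $\mu$ exactly when $i\in R_-$ and $j\in R_+$.

For a region $R$ of $\nu$, let $w(R)\in\{0,1\}$ be its number of white points of $\nu$.
We have $w(R_+)=1$, since $q+1$ is white for $\nu$. Passing from $\nu$ to $\mu$ moves
this white point to $q$. Hence $\lambda$ is $\mu$-balanced if and only if:
\begin{enumerate}[(i)]
\item $q$ is white for $\lambda$;
\item $R_-\cup R_+$ contains $w(R_-)$ white points of $\lambda$;
\item $R\setminus\{q\}$ contains $w(R)$ white points of $\lambda$, for every region
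$R\neq R_\pm$ of $\nu$.
\end{enumerate}
A $q$-step moves one white point out of $R_-\cup R_+$ and onto $q$. If it starts at a
$\nu$-balanced partition, the result thus satisfies (i)--(iii).

Conversely, let $\lambda$ satisfy (i)--(iii). To undo a $q$-step is to move the white
point at $q$ to a black neighbour $q\pm1$. The result is $\nu$-balanced exactly when it
has $w(R_-)$ white points in $R_-$ and one in $R_+$. If $\lambda$ has no white point in
$R_+$, then $q+1$ is black, and by (ii) the move to $q+1$ is the only one that works.
Otherwise (ii) forces $w(R_-)=1$, and $\lambda$ has one white point in $R_+$ and none in
$R_-$. Then $q-1$ is black, and the move to $q-1$ is the only one that works.
\end{proof}

\section{Cell multiplicities}\label{SecCell}

\subsection{Weights of type $\mu$}

\subsubsection{}
Let $\mu\in\Lambda_r$. Build $\mu$ from $\varnothing$ by adding one box at a time, and
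list the contents of the boxes in that order. The list starts with $0$. Directly after
this first entry, insert $(r-|\mu|)/2$ pairs, each equal to $(1,0)$ or $(-1,0)$. We say
that any $\bc\in\mZ^r$ obtained in this way has \emph{type} $\mu$. If $\bc$ has type
$\mu$, then $-\bc$ has type $\mu'$.

\begin{prop}\label{PropCell}
Let $\bc$ have type $\mu$ and let $\lambda\in\LL_r$. Then $\dim W_r(\lambda)_\bc$ is
$1$ if $\mu/\lambda\in\Gamma$, and $0$ otherwise.
\end{prop}

\begin{proof}
We count the paths in \eqref{eqPaths}. Every path begins with $\varnothing\to(1)$.
From $(1)$, the only way to make a $1$-step and then a $0$-step is
$(1)\to\varnothing\to(1)$. The only way to make a $(-1)$-step and then a $0$-step is
$(1)\to(1,1)\to(1)$. So the inserted pairs do not change the count, and we delete them.

Let $\mu^n$ consist of the first $n$ boxes of $\mu$. We claim that the first $n$
contents are the weight of exactly one path to each $\mu^n$-balanced partition, and of
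no other path. For $n=0$ this holds because, by Lemma~\ref{LemGamma}, only
$\varnothing$ is $\varnothing$-balanced. The passage from $n$ to $n+1$ is
Lemma~\ref{LemStep}. Now take $n=|\mu|$ and apply Lemma~\ref{LemGamma}.
\end{proof}

\begin{ex}
For $r=5$, the weight $(0,1,2,-1,0)$ has type $(3,2)$. The partitions reached after
each of its five steps are
$$\{(1)\},\quad\{(2),\varnothing\},\quad\{(3),(1)\},\quad\{(3,1),(1,1)\},\quad
\{(3,2),(3),(1)\},$$
in agreement with Example~\ref{Ex}.
\end{ex}

\subsection{The multiplicity formula}

\begin{prop}\label{PropSimple}
Let $\mu,\nu\in\Lambda_r$ and let $\bc$ have type $\mu$. Then
$\dim L_r(\nu)_\bc=\delta_{\mu\nu}$.
\end{prop}

\begin{proof}
The modules $L_r(\nu)$ and $L_r(\nu^\ast)$ are subquotients of $W_r(\nu)$ and
$W_r(\nu^\ast)$. So Proposition~\ref{PropCell}, applied to $\bc$ and to $-\bc$, and
equation \eqref{eqDual} give
\begin{equation}\label{eqBoth}
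L_r(\nu)_\bc\neq0\quad\Longrightarrow\quad
\mu/\nu\in\Gamma\ \text{ and }\ \mu'/\nu^\ast\in\Gamma.
\end{equation}
As $\dim W_r(\mu)_\bc=1$, some composition factor $L_r(\eta)$ of $W_r(\mu)$ has
$\dim L_r(\eta)_\bc=1$. We have $\eta\subseteq\mu$ by \eqref{eqBoth} and
$|\eta|\ge|\mu|$ by \eqref{eqTri}, so $\eta=\mu$. This settles the case $\nu=\mu$.

By \eqref{eqBoth}, it also shows that $\mu^\ast\subseteq\mu'$, for every
$\mu\in\Lambda_r$. The involution $\ast$ thus never increases size, so it preserves
size, and $\mu^\ast=\mu'$ for all $\mu$. Now \eqref{eqBoth} says that
$L_r(\nu)_\bc\neq0$ implies $\mu/\nu\in\Gamma\cap\Gamma'$. By \eqref{eqGG}, this means
that $\nu=\mu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm1}]
Let $\lambda\in\LL_r$ and $\mu\in\Lambda_r$, and choose a weight $\bc$ of type $\mu$.
By \eqref{eqAdd} and Proposition~\ref{PropSimple},
$$[W_r(\lambda):L_r(\mu)]=\dim W_r(\lambda)_\bc.$$
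The right-hand side is given by Proposition~\ref{PropCell}.
\end{proof}

\begin{rem}
Let $e_\bc\in A_r$ be the idempotent polynomial in $x_1,\dots,x_r$ which projects every
module $M$ onto $M_\bc$. Proposition~\ref{PropSimple} says that
$A_re_\bc\cong P_r(\mu)$ whenever $\bc$ has type $\mu$.
\end{rem}

\appendix

\section{The Cartan matrix}\label{App}

\subsection{Reduction to a uniqueness statement}

By the reciprocity law \cite[Theorem 3]{PB1}, the module $P_r(\nu)$ has a filtration by
cell modules in which $W_r(\lambda)$ occurs $[W_r(\lambda'):L_r(\nu')]$ times. By
Theorem~\ref{Thm1}, $[P_r(\nu):L_r(\mu)]$ is therefore the number of partitions
$\lambda$ with $\mu/\lambda\in\Gamma$ and $\nu/\lambda\in\Gamma'$. (Any such $\lambda$
lies in $\LL_r$, since (HW) forces a hook to have even size.) In view of
Lemma~\ref{LemGamma}, Theorem~\ref{Thm2} follows from the next proposition.

\begin{prop}\label{PropUnique}
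Given partitions $\mu$ and $\nu$, there is at most one $\mu$-balanced partition whose
conjugate is $\nu'$-balanced.
\end{prop}

\subsection{Proof of uniqueness}

For two partitions $\lambda$ and $\kappa$, let $D$ be the finite set of points where
their colours differ, and put $g=(h_\lambda+h_\kappa)/2$. Then $g(c)=g(c-1)$ for all
$c\in D$.

\begin{lemma}\label{LemArc}
If $\lambda$ and $\kappa$ are $\mu$-balanced, then $D$ has a non-crossing perfect
matching in which every pair $i<j$ satisfies $g(j)-g(i)=1$.
\end{lemma}

\begin{proof}
In each region of $\mu$, either neither of $\lambda,\kappa$ has a white point or each
has exactly one. So the region contains no point of $D$ or two of them, and in the
latter case we match the two. By (R2), the matching is non-crossing.

Let $i<j$ be matched, in the region $R$. By (R2), the points strictly between $i$ and
$j$ consist of entire regions and of points of $R$. The latter are black for $\lambda$
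and $\kappa$, and by (R1) also for $\mu$. Hence $\lambda$, $\kappa$ and $\mu$ have
equally many white points strictly between $i$ and $j$. Since $i\sim j$ and $j$ is black
for $\mu$, we get
\[g(j)-g(i)=g(j-1)-g(i)=h_\mu(j-1)-h_\mu(i)=1.\qedhere\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{PropUnique}]
Suppose that $\lambda\neq\kappa$ are two such partitions, so that $D$ is non-empty.
Draw the matching of Lemma~\ref{LemArc} with semicircles in the upper half plane.

We have $h_{\lambda'}(c)=h_\lambda(-c)$. Conjugation thus replaces $D$ by $1-D$ and
$g(c)$ by $g(-c)$. Applying Lemma~\ref{LemArc} to $\lambda',\kappa',\nu'$ gives a
second non-crossing perfect matching of $D$, in which every pair $i<j$ satisfies
$$g(i)-g(j)=g(i-1)-g(j-1)=1.$$
Draw it with semicircles in the lower half plane.

Together, the semicircles form disjoint simple closed $C^1$ curves. Travel once around
one of them. Along an upper semicircle traversed to the right, or a lower one traversed
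to the left, the tangent turns by $-\pi$ and $g$ increases by $1$. In the other two
cases the tangent turns by $\pi$ and $g$ decreases by $1$. By Hopf's theorem
\cite{Hopf}, the tangent of a simple closed plane curve turns by $\pm2\pi$ in total. So
$g$ has changed by $\mp2$ when we return to our starting point, a contradiction.
\end{proof}

\end{document}
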